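\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{bm,hyperref}

\begin{document}

\title{Exact $s$-channel sum rules for the gravitational form factors\\ and the $D$-term of the nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Current determinations of the nucleon $D$-term rest on an ansatz in the momentum transfer $t$, such as meson dominance, or on $t$-channel dispersion relations whose high-energy part must be modeled. We derive representations that need neither. The gravitational Ward identities and the operator product expansion give the form factor $D(t)$, at any space-like $t$, as a sum over inelastic excitations of the nucleon. In particular, the $D$-term is the correlation of the stresses along two orthogonal axes in a nucleon at rest. The energy and angular momentum radii are moments of the same zero-momentum correlator, and the remainder above a scale $\Lambda$ falls as $1/\Lambda^2$, up to logarithms. Assuming in addition a Regge intercept below two, we obtain sum rules with positive terms. They bound the helicity sums of the light-front transition form factors of the nucleon at every $Q^2$, and express $A'(0)$ as a sum of squared matrix elements of the trace anomaly. The sum rules reproduce $D(t)$ of free fields and the leading chiral singularities of $A'(0)$, $J'(0)$, and $D(0)$. We work out their consequences for meson dominance.
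\end{abstract}

\maketitle

\section{Introduction}

Since the 1960's, the electromagnetic form factors of the nucleon have been understood in two ways. In the $t$ channel the photon converts into mesons, which leads to vector meson dominance. In the $s$ channel, current algebra ties the same form factors to the excitations of the nucleon, through the sum rules of Adler~\cite{Adler}, Fubini, Dashen and Gell-Mann~\cite{FDG}, and Cabibbo and Radicati~\cite{CR}. The second description involves no unphysical region, and it is inclusive.

For the gravitational form factors (GFFs)~\cite{KO,Pagels}, which parametrize the stress-energy-momentum (SEM) tensor and the mechanical properties of the nucleon~\cite{PS}, the effort has gone mostly into the $t$ channel. An early exception is the sidewise estimate of the mass radius in~\cite{Hare}. The least constrained quantity is the $D$-term, $D(0)$. The lattice QCD data of~\cite{MIT}, at $m_\pi\simeq170$~MeV, extrapolate to $-3.87(97)$ with dipoles and to $-3.35(58)$ with the $z$-expansion. Broniowski and Ruiz Arriola~\cite{BRA} described these data with a minimal set of scalar and tensor mesons subject to super-convergence sum rules, and found $-3.0(4)$ (see also~\cite{seismo,SZ}). Cao, Guo, Li, and Yao~\cite{Cao,Cao2} used the $\pi\pi$ and $K\bar K$ continua and obtained $-3.38^{+0.34}_{-0.35}$ at the physical point.

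Both $t$-channel analyses face what is called in~\cite{BRA} the problem of the high-energy completion (see also~\cite{incomplete}). The spectral densities must change sign, and they are unknown between the lowest resonances and the onset of the exclusive asymptotics. The effective poles that stand for this region give the largest uncertainty in~\cite{Cao}, namely ${}^{+0.26}_{-0.29}$.

In this paper we construct the $s$-channel description, in which this problem does not arise. Our main result is
\begin{equation}
D(0)=-8m\sum_{X}\frac{\langle N|\int\! d^3x\,\Theta^{xx}|X\rangle\langle X|\int\! d^3x\,\Theta^{yy}|N\rangle}{(E_X-m)^3},
\label{eq:main}
\end{equation}
together with its extension to all $t<0$, Eq.~(\ref{eq:Dt}), and its companions for the radii, Eq.~(\ref{eq:three}). Here $m$ is the nucleon mass, the states are at rest and have unit norm, and the same sum in the vacuum is subtracted. The high-energy part of~(\ref{eq:main}) is governed by the ordinary operator product expansion (OPE). A second group of results, Eqs.~(\ref{eq:adler}) and (\ref{eq:slope}), has positive terms, so every truncation is a bound.

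Several ideas are borrowed. The commutators of the energy density go back to Dirac and Schwinger~\cite{DS,BD}. We read them off the high-energy limit of an amplitude, in the manner of Bjorken, Johnson, and Low~\cite{BJL}, which controls the Schwinger terms. Energy-weighted sum rules for radii are standard in nuclear physics~\cite{BLM}, and a rule of this type for gravitational waves absorbed by matter appeared recently in~\cite{fronts}. Romatschke and Son~\cite{RS} combined Ward identities with the OPE for the thermal stress correlator (see also~\cite{CH}). The algebra of light-ray integrals of SEM, and its relation to the Regge intercept, were studied for conformal theories in~\cite{CS,KKSZ}. Our sum rule for the trace resembles the vacuum sum rule of Komargodski and Schwimmer~\cite{KS}, and is distinct from the $t$-channel anomaly sum rules of~\cite{Coriano}. To our knowledge, the relativistic sum rules for the nucleon GFFs given here are new.

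\section{Gravitational form factors and the two-point function}

\subsection{Matrix elements}

We work in QCD with $m_\pi>0$ and use the symmetric SEM tensor $\Theta^{\mu\nu}$, with trace $\Theta$. With $P=(p+p')/2$, $\Delta=p'-p$, $t=\Delta^2$, $\bar uu=2m$, and $a^{\{\mu}b^{\nu\}}=\frac12(a^\mu b^\nu+a^\nu b^\mu)$,
\begin{equation}
\langle p'|\Theta^{\mu\nu}(0)|p\rangle=\bar u'\left[2J\,\gamma^{\{\mu}P^{\nu\}}-B\,\frac{P^\mu P^\nu}{m}+D\,\frac{\Delta^\mu\Delta^\nu-\eta^{\mu\nu}t}{4m}\right]u ,
\label{eq:def}
\end{equation}
where $2J=A+B$, $A(0)=1$, and $B(0)=0$. We stay in the Breit frame, $\bm p'=-\bm p=\bm\Delta/2$, $p^0=p'^0=E$. The spin matrix $T^{\mu\nu}=\langle p'|\Theta^{\mu\nu}(0)|p\rangle/2E$ has the components
\begin{equation}
T^{00}=m\,{\cal E}(t),\qquad T^{0j}=\frac i2 J(t)(\bm\sigma\times\bm\Delta)^j,\qquad
T^{ij}=\frac{\Delta^i\Delta^j-\delta^{ij}\bm\Delta^2}{4m}D(t),
\label{eq:breit}
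\end{equation}
with ${\cal E}=A-t(D-B)/4m^2$. We write $T(a,b)=a_\mu b_\nu T^{\mu\nu}$. The radii are defined as in~\cite{BRA},
\begin{equation}
\langle r^2\rangle_A=6A'(0),\qquad \langle r^2\rangle_J=20J'(0),\qquad
\langle r^2\rangle_E=6{\cal E}'(0)=\langle r^2\rangle_A-\frac{3D(0)}{2m^2}.
\label{eq:radii}
\end{equation}

\subsection{Kinematics and spectral densities}

Let the nucleon absorb the momentum $q$ from a weak external metric and return the momentum $q'$, where
\begin{equation}
q=k+\omega n,\qquad q'=k'+\omega n,\qquad n=(1,0,0,v).
\end{equation}
The vectors $k$ and $k'$ lie in the $xy$ plane, and $k-k'=\Delta$. We will need $v=0$ and $v=1$. In both cases $n\cdot k=n\cdot k'=0$, and conservation of SEM gives $T(k,a)=T(k',a)$ for any $a$. The spectral density and the retarded amplitude are
\begin{align}
\rho^{\mu\nu,\alpha\beta}(\omega)&=\frac1{4\pi E}\int d^4x\,e^{iq'\cdot x}\langle p'|[\Theta^{\mu\nu}(x),\Theta^{\alpha\beta}(0)]|p\rangle_c ,
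\label{eq:rho}\\
G^{\mu\nu,\alpha\beta}(\omega)&=\frac i{2E}\int d^4x\,e^{iq'\cdot x}\theta(x^0)\langle p'|[\Theta^{\mu\nu}(x),\Theta^{\alpha\beta}(0)]|p\rangle_c+\text{contact terms}.
\end{align}
The subscript $c$ means that $\langle p'|p\rangle$ times the vacuum expectation value is removed. The contact terms are the polynomials in $q$ and $q'$ that come from the explicit dependence of $\sqrt{-g}\,\Theta^{\mu\nu}$ on the metric. We abbreviate $G(a;b)=a_\mu a_\nu G^{\mu\nu,\alpha\beta}b_\alpha b_\beta$, and likewise for $\rho$. A bar denotes the spin average.

The retarded amplitude is analytic for ${\rm Im}\,\omega>0$. For ${\rm Im}\,\omega<0$ we let $G$ denote the advanced amplitude, so that $G(\omega+i0)-G(\omega-i0)=2\pi i\rho(\omega)$.

\subsection{Ward identities}

Put $g=\eta+h$, which adds $\frac12\int d^3x\,h_{\mu\nu}\Theta^{\mu\nu}$ to the Hamiltonian. Let $\delta_h{\cal T}^{\mu\nu}$ be the linear response, retarded or advanced, of the density ${\cal T}^{\mu\nu}=\sqrt{-g}\,\Theta^{\mu\nu}$. Covariant conservation means that $\int({\cal L}_\xi g)_{\mu\nu}{\cal T}^{\mu\nu}=0$ for any test vector field $\xi$, where ${\cal L}_\xi$ is the Lie derivative. General covariance means that the response to $h={\cal L}_\xi\eta$ is ${\cal L}_\xi{\cal T}$. QCD has no anomaly in either statement. Expanding the first to order $h$, and integrating the second by parts against a test tensor $h'$, we get
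\begin{equation}
\int({\cal L}_\xi\eta)\cdot\delta_h{\cal T}=-\int({\cal L}_\xi h)\cdot\Theta,\qquad
\int h'\cdot\delta_{{\cal L}_\xi\eta}{\cal T}=-\int({\cal L}_\xi h')\cdot\Theta .
\label{eq:wi0}
\end{equation}
By the Kubo formula, the kernel of $\delta_h{\cal T}$ is $-G/2$. In the second identity take $\xi=ia\,e^{-iq\cdot x}$ and $h'_{\mu\nu}=b_\mu b_\nu e^{iq'\cdot x}$. In the first take $\xi=-ia'e^{iq'\cdot x}$ and $h_{\mu\nu}=b_\mu b_\nu e^{-iq\cdot x}$. Then
\begin{align}
b_\mu b_\nu\,G^{\mu\nu,\alpha\beta}\,2q_{\{\alpha}a_{\beta\}}&=-2(a\cdot q')T(b,b)+4(a\cdot b)T(q,b),\nonumber\\
2q'_{\{\mu}a'_{\nu\}}\,G^{\mu\nu,\alpha\beta}\,b_\alpha b_\beta&=-2(a'\cdot q)T(b,b)+4(a'\cdot b)T(q',b).
\label{eq:wi}
\end{align}
The polarizations $nn$ and $kk/\omega^2$ differ by a pure gauge,
\begin{equation}
n_\alpha n_\beta=\frac{k_\alpha k_\beta}{\omega^2}+2q_{\{\alpha}a_{\beta\}},\qquad a=\frac{\omega n-k}{2\omega^2},
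\end{equation}
and the same holds with primes. We apply the first line of~(\ref{eq:wi}) with $b=n$ and the second with $b=k$:
\begin{align}
G(n;n)&=\frac{G(n;k)}{\omega^2}+\left(n^2+\frac{k\cdot k'}{\omega^2}\right)T(n,n)+\frac{2n^2}{\omega}T(n,k),\nonumber\\
G(n;k)&=\frac{G(k';k)}{\omega^2}-\left(n^2+\frac{k\cdot k'}{\omega^2}\right)T(k,k')-\frac{2k\cdot k'}{\omega}T(n,k).
\end{align}
Together they give the exact identity
\begin{align}
G(n;n)={}&n^2T(n,n)+\frac{2n^2T(n,k)}{\omega}+\frac{k\cdot k'\,T(n,n)-n^2T(k,k')}{\omega^2}\nonumber\\
&-\frac{2k\cdot k'\,T(n,k)}{\omega^3}+\frac{G(k';k)-k\cdot k'\,T(k,k')}{\omega^4}.
\label{eq:master}
\end{align}
Its discontinuity at $\omega\ne0$ is
\begin{equation}
\rho(n;n)=\rho(k';k)/\omega^4 .
\label{eq:cons}
\end{equation}

\subsection{High-energy behavior \label{sec:he}}

The only dynamical input concerns the correlator of two stresses. For unit vectors $u$, $u'$ in the $xy$ plane we need
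\begin{equation}
G(u';u)=o(|\omega|^2)\quad\text{for}\quad|\omega|\to\infty,\ \ |{\rm Im}\,\omega|\ge|{\rm Re}\,\omega| ,
\label{eq:bound}
\end{equation}
uniformly for bounded $k$ and $k'$. As usual, $G$ is taken to be tempered near the real axis.

For $v=0$ this is the short-distance limit, where the OPE~\cite{Wilson} applies. By asymptotic freedom, an operator of dimension $d$ enters $G$ with a coefficient of order $\omega^{4-d}$ at most, up to logarithms. The same counting holds for the contact terms. The unit operator cancels in the connected matrix element, and every other gauge-invariant operator of QCD has $d\ge3$. Hence~(\ref{eq:bound}) holds. Among the operators with $d=3$, only the scalar density and the axial current have even charge parity. The former comes with a quark mass, and the latter has zero spin average. Thus, up to logarithms,
\begin{equation}
G(u';u)={\cal O}(\omega),\qquad \bar G(u';u)={\cal O}(1)\qquad(v=0).
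\label{eq:ope}
\end{equation}

For $v=1$ the invariants $q^2$, $q'^2$, and $t$ do not depend on $\omega$, so this is the Regge limit. Here we \emph{assume} fixed-$t$ analyticity and~(\ref{eq:bound}). This says that the leading singularity in angular momentum has intercept below two, to be compared with $1.08$ for the soft pomeron~\cite{DL}. The assumption is of the kind that underlies the Adler sum rule, and Sec.~\ref{sec:D} does not depend on it.

\subsection{Dispersion relations and sum rules \label{sec:sr}}

Define the moments with a smooth cutoff,
\begin{equation}
I_j(\Lambda)=\int_{-\infty}^\infty d\omega\,\omega^j w_\Lambda(\omega)\,\rho(n;n),\qquad w_\Lambda=(1+\omega^2/\Lambda^2)^{-M},\qquad j=0,1 .
\end{equation}
For a large enough integer $M$ the contours can be closed in both half-planes, and $I_j$ is the sum of the residues of $\omega^jw_\Lambda G(n;n)$ at $\omega=\pm i\Lambda$. Insert Eq.~(\ref{eq:master}). For a term $c/\omega^r$, these residues add up to minus the residue at the origin. The result is $0$ for $r\le j$, $-c$ for $r=j+1$, $0$ for $r=j+2$ because $w_\Lambda$ is even, and ${\cal O}(c/\Lambda^2)$ for larger $r$. The term with $G(k';k)$ is estimated on the circles $|\omega\mp i\Lambda|=\Lambda/2$. It is bounded by
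\begin{equation}
{\rm const}\times\bm k^2\bm k'^2\,\Lambda^{j-3}\max|G(u';u)|,
\label{eq:rem}
\end{equation}
where $u$ and $u'$ are the directions of $k$ and $k'$. By~(\ref{eq:bound}) this tends to zero. Therefore
\begin{equation}
\int d\omega\,\rho(n;n)=-2n^2T(n,k),\qquad
\int d\omega\,\omega\,\rho(n;n)=\bm k\cdot\bm k'\,T(n,n)+n^2T(k,k').
\label{eq:sr}
\end{equation}
All spectral integrals below are understood as such limits $\Lambda\to\infty$. For a positive integrand they are ordinary convergent integrals, by monotone convergence.

We will also let $k$ and $k'$ go to zero with a common scale $\epsilon$ and extract the terms of order $\epsilon^4$. In the cases used below, every correction just listed is at most $\epsilon^4$ times a function that vanishes as $\Lambda\to\infty$. The two limits can thus be interchanged.

\section{Mechanical properties and the $D$-term \label{sec:D}}

\subsection{Breit-frame sum rules}

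Take $v=0$, so that $\rho(n;n)=\rho^{00,00}$, and let $\bm K=(\bm k+\bm k')/2$. The intermediate states in the two terms of the commutator have momenta $\bm K$ and $-\bm K$. The one-nucleon states lie at $\omega=\pm\omega_N$, where
\begin{equation}
\omega_N=E_K-E=\frac{\bm k\cdot\bm k'}{E_K+E},\qquad E_K=\sqrt{m^2+\bm K^2}.
\label{eq:wN}
\end{equation}
With $e(\bm p_2,\bm p_1)=\langle p_2|\Theta^{00}|p_1\rangle/\sqrt{4E_1E_2}$, they enter through
\begin{equation}
N_\pm=e(\bm p',\bm K)\,e(\bm K,\bm p)\pm e(\bm p',-\bm K)\,e(-\bm K,\bm p).
\end{equation}
The inelastic states have $|\omega|\ge\sqrt{(m+m_\pi)^2+\bm K^2}-E$. This threshold is positive when $\bm k\cdot\bm k'=0$ or when the momenta are small, which are the two cases we need. Equation~(\ref{eq:cons}) then applies to them. Using~(\ref{eq:breit}), the sum rules~(\ref{eq:sr}) become
\begin{align}
\int_{\rm inel}\frac{d\omega}{\omega^4}\,\rho(k';k)&=iJ(t)\,\bm\sigma\cdot(\bm k\times\bm k')-N_-,
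\label{eq:m0}\\
\int_{\rm inel}\frac{d\omega}{\omega^3}\,\rho(k';k)&=m\,{\cal E}(t)\,\bm k\cdot\bm k'-\frac{D(t)}{4m}|\bm k\times\bm k'|^2-\omega_NN_+ ,
\label{eq:m1}
\end{align}
with both signs of $\omega$ included.

\subsection{The form factor $D(t)$}

Choose $\bm k$ along $x$ and $\bm k'$ along $y$. The term with ${\cal E}$ in~(\ref{eq:m1}) vanishes, and by~(\ref{eq:wN}) so does the whole nucleon contribution. We are left with
\begin{equation}
D(t)=-4m\int_{\rm inel}\frac{d\omega}{\omega^3}\,\bar\rho^{\,yy,xx}(\omega),\qquad t=-\bm k^2-\bm k'^2 .
\label{eq:Dt}
\end{equation}
This holds for every $t<0$, with no subtraction constant. The pressure and the shear force, in two or three dimensions, are fixed linear transforms of $D(t)$~\cite{PS,BRA}. They are therefore determined entirely by inelastic stress transitions.

\subsection{Radii and the $D$-term}

Let $c=m\langle r^2\rangle_E/6$. For small momenta we show in Appendix~\ref{app:el} that
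\begin{align}
N_-&=i\bm\sigma\cdot(\bm k\times\bm k')\left[\tfrac12-J'(0)(\bm k^2+\bm k'^2)\right]+{\cal O}(\epsilon^6),\nonumber\\
\omega_NN_+&=\bm k\cdot\bm k'\left[m-c\,(\bm k^2+\bm k'^2)\right]+{\cal O}(\epsilon^6).
\label{eq:el}
\end{align}
On the other hand, $J(t)=\frac12-J'(0)(\bm k-\bm k')^2$ and $m{\cal E}(t)=m-c\,(\bm k-\bm k')^2$, up to ${\cal O}(\epsilon^4)$. The terms of order $\epsilon^2$ cancel in~(\ref{eq:m0}) and (\ref{eq:m1}). At order $\epsilon^4$ the right-hand sides are
\begin{equation}
2iJ'(0)\,(\bm k\cdot\bm k')\,\bm\sigma\cdot(\bm k\times\bm k')\qquad\text{and}\qquad
2c\,(\bm k\cdot\bm k')^2-\frac{D(0)}{4m}|\bm k\times\bm k'|^2 .
\end{equation}
We divide by $\bm k^2\bm k'^2$ and take $\epsilon\to0$. The spectral density now refers to a nucleon at rest and to $q=q'=(\omega,\bm0)$. Its value at $-\omega$ is minus its value at $\omega$ with the two stresses exchanged. If $\vartheta$ is the angle between $u$ and $u'$,
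\begin{align}
\int_{m_\pi}^\infty\frac{d\omega}{\omega^3}\left[\rho(u';u)+\rho(u;u')\right]&=\frac m3\langle r^2\rangle_E\cos^2\vartheta-\frac{D(0)}{4m}\sin^2\vartheta,
\label{eq:ang1}\\
\int_{m_\pi}^\infty\frac{d\omega}{\omega^4}\left[\rho(u';u)-\rho(u;u')\right]&=2iJ'(0)\cos\vartheta\;\bm\sigma\cdot(\bm u\times\bm u').
\label{eq:ang0}
\end{align}
Take $\bm u=\hat{\bm x}$, with $\vartheta=\pi/2$ or $0$ in~(\ref{eq:ang1}) and $\vartheta=\pi/4$ in~(\ref{eq:ang0}). In the last case the stress along $u'$ is $\Theta^{xy}+\frac12(\Theta^{xx}+\Theta^{yy})$, and its diagonal part drops out by~(\ref{eq:ang0}) itself. We find
\begin{equation}
D(0)=-8m\int_{m_\pi}^\infty\! d\omega\,\frac{\bar\rho^{\,xx,yy}}{\omega^3},\qquad
\langle r^2\rangle_E=\frac6m\int_{m_\pi}^\infty\! d\omega\,\frac{\bar\rho^{\,xx,xx}}{\omega^3},\qquad
\langle r^2\rangle_J=40\int_{m_\pi}^\infty\! d\omega\,\frac{{\rm Im}\,\rho_\uparrow^{\,xy,xx}}{\omega^4},
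\label{eq:three}
\end{equation}
where $\uparrow$ denotes spin along $+z$. The first formula is Eq.~(\ref{eq:main}).

The result can be split into channels of good spin. Let $S_0$ and $S_2$ be the integrals of $\bar\rho/\omega^3$ for two traces and for two $\Theta^{xy}$, respectively. At zero momentum $\Theta^{00}$ induces no transitions, so isotropy gives $\bar\rho^{\,\Theta\Theta}=3\bar\rho^{\,xx,xx}+6\bar\rho^{\,xx,yy}$ and $2\bar\rho^{\,xy,xy}=\bar\rho^{\,xx,xx}-\bar\rho^{\,xx,yy}$. Hence
\begin{equation}
D(0)=-\frac{8m}9\,(S_0-6S_2).
\end{equation}
The $D$-term is negative precisely when the response to compression, $S_0$, exceeds six times the response to shear. This does not prove $D(0)<0$. Because of the vacuum subtraction, even the diagonal densities need not be positive for $\omega>2m_\pi$.

\subsection{Euclidean moments and the high-energy completion}

By~(\ref{eq:ope}) and (\ref{eq:rem}), cutting off~(\ref{eq:Dt}) or (\ref{eq:three}) with $w_\Lambda$ leaves an error ${\cal O}(1/\Lambda^2)$, up to logarithms. Its coefficient involves only nucleon matrix elements of local operators with $d\le4$. At $t=0$ these reduce to quantities such as the mass, the sigma terms, and the momentum and spin fractions. No distribution amplitudes or meson couplings appear.

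The same fact has a simple form in Euclidean time. Define
\begin{equation}
C^{ij,kl}(\tau)=\frac1{2m}\int d^3x\,\langle N|\Theta^{ij}(\tau,\bm x)\,\Theta^{kl}(0)|N\rangle_c=\int_{m_\pi}^\infty d\omega\,e^{-\omega\tau}\rho^{ij,kl}(\omega),\qquad\tau>0,
\end{equation}
with the vacuum value subtracted from each operator. There is no nucleon term, since $T^{ij}=0$ at rest. Thus $G(u';u)$ is analytic at $\omega=0$. The contour argument of Sec.~\ref{sec:sr} then shows that the left-hand sides of~(\ref{eq:ang1}) and (\ref{eq:ang0}) are its Taylor coefficients of $\omega^2$ and $\omega^3$. On the imaginary axis, $G$ is the Fourier transform of the time-ordered Euclidean correlator. The contact terms are at most linear in $\omega$ and do not affect these coefficients. Therefore
\begin{equation}
D(0)=-4m\int_0^\infty\! d\tau\,\tau^2\bar C^{xx,yy},\quad
\langle r^2\rangle_E=\frac3m\int_0^\infty\! d\tau\,\tau^2\bar C^{xx,xx},\quad
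\langle r^2\rangle_J=\frac{20}3\int_0^\infty\! d\tau\,\tau^3\,{\rm Im}\,C_\uparrow^{xy,xx}.
\label{eq:eucl}
\end{equation}
These integrals converge absolutely. Up to logarithms, the OPE gives $\bar C={\cal O}(1/\tau)$ and $C_\uparrow={\cal O}(1/\tau^2)$ at small $\tau$, while at large $\tau$ the decay is exponential with rate $m_\pi$. They involve no extrapolation in $t$ and no continuation to real time.

\section{Sum rules with positive terms \label{sec:pos}}

\subsection{Fixed $Q^2$}

Now take $v=1$ and $k=k'$. The nucleon is at rest, and $q^2=-\bm k^2\equiv-Q^2$. The vacuum commutator vanishes for $q^2<4m_\pi^2$, so nothing is subtracted in~(\ref{eq:rho}). For $\omega>0$,
\begin{equation}
\bar\rho(a;a)=\frac1{2m}\sum_X\delta(m^2+2m\omega-Q^2-M_X^2)\,|\langle X|a_\mu a_\nu\Theta^{\mu\nu}|N\rangle|^2 .
\label{eq:sumX}
\end{equation}
From here on the states are covariantly normalized, $\sum_X$ runs over their masses and internal labels, and the initial spin is averaged. Define the light-front transition form factors
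\begin{equation}
F_X(Q^2)=\frac{\langle X|n_\mu n_\nu\Theta^{\mu\nu}|N\rangle}{2(n\cdot p)^2},\qquad n\cdot q=0 .
\end{equation}
For $X=N$ the vertex has the Dirac--Pauli form, with $A$ and $B$ in place of $F_1$ and $F_2$~\cite{BHMS}. The sum of $|F_N|^2$ over the final spin is then $A^2+Q^2B^2/4m^2$.

The two signs of $\omega$ contribute equally to the second sum rule~(\ref{eq:sr}), which becomes $m\sum_X(M_X^2-m^2+Q^2)|F_X|^2=mQ^2$. Separating the nucleon,
\begin{equation}
A^2(-Q^2)+\frac{Q^2}{4m^2}B^2(-Q^2)+\sum_{X\neq N}\left(1+\frac{M_X^2-m^2}{Q^2}\right)|F_X(Q^2)|^2=1 .
\label{eq:adler}
\end{equation}
This is the gravitational counterpart of the Adler sum rule. Unlike that rule, it contains no difference of cross sections.

The positivity of the transverse density of $\Theta^{++}$, used in~\cite{BRA} and implied by the averaged null energy condition~\cite{ANEC}, shows that the first two terms of~(\ref{eq:adler}) cannot exceed one. Equation~(\ref{eq:adler}) identifies the deficit exactly. Any set of inelastic channels therefore lowers the bound on the elastic GFFs, and the elastic GFFs bound the strength of any set of transitions.

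\subsection{Real gravitons and the trace anomaly}

Let $\bm k$ point along $x$. By~(\ref{eq:cons}), $F_X=Q^2\langle X|\Theta^{xx}|N\rangle/(2m^2\omega^2)$ for $X\ne N$, where $2m\omega=M_X^2-m^2+Q^2$. The terms of order $Q^2$ in~(\ref{eq:adler}) give
\begin{equation}
\int_{\omega_0}^\infty\frac{d\omega}{\omega^3}\,\bar\rho^{\,xx,xx}=mA'(0),
\label{eq:xx}
\end{equation}
where now $q=(\omega,0,0,\omega)$ and $\omega_0=m_\pi+m_\pi^2/2m$. Next take $\bm k$ along $x$ and $\bm k'$ along $y$. Since $(p+q)^2-m^2=2E\omega-\bm k\cdot\bm k'$, the nucleon lies at $\omega=0$, and the same is true in the crossed term. It drops out of the second sum rule~(\ref{eq:sr}), whose right-hand side vanishes as well. In the limit $\epsilon\to0$,
\begin{equation}
\int_{\omega_0}^\infty\frac{d\omega}{\omega^3}\,\bar\rho^{\,xx,yy}=0 .
\label{eq:xy0}
\end{equation}
For light-like $q$, conservation makes the matrix elements of $\Theta^{00}$ and $\Theta^{zz}$ equal, so $\Theta$ acts as $-\Theta^{xx}-\Theta^{yy}$. Also, $\Theta^{xy}$ is $\frac12(\Theta^{xx}-\Theta^{yy})$ rotated by $\pi/4$ about $z$. Combining~(\ref{eq:sumX}), (\ref{eq:xx}), and (\ref{eq:xy0}), we obtain
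\begin{equation}
A'(0)=\sum_{X\ne N}\frac{|\langle X|\Theta|N\rangle|^2}{(M_X^2-m^2)^3}=4\sum_{X\ne N}\frac{|\langle X|\Theta^{xy}|N\rangle|^2}{(M_X^2-m^2)^3},\qquad q^2=0 .
\label{eq:slope}
\end{equation}
In the $t$ channel, $A$ receives only $2^{++}$ states and $\Theta$ only $0^{++}$ states, and the two are modeled separately. The first equality connects them: the slope of the tensor form factor is a sum of squared matrix elements of the trace.

The second equality can be written with the graviton absorption cross section. The coupling $\frac12\sqrt{32\pi G_N}\,\varepsilon_{\mu\nu}\Theta^{\mu\nu}$, with $\varepsilon_{xy}=\varepsilon_{yx}=1/\sqrt2$, gives $\sigma_{\rm abs}=16\pi^2G_N\bar\rho^{\,xy,xy}/\omega$ to first order in Newton's constant. Hence
\begin{equation}
\int_{\omega_0}^\infty\frac{d\omega}{\omega^2}\,\sigma_{\rm abs}(\omega)=\frac{4\pi^2}3G_N\,m\,\langle r^2\rangle_A .
\end{equation}
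For slow matter this agrees with the value $2\pi^2G_NI$ of~\cite{fronts}, where $I=\frac23m\langle r^2\rangle$ is the moment of inertia. For the nucleon the radii~(\ref{eq:radii}) differ substantially, and it is $\langle r^2\rangle_A$ that appears.

\section{Tests and applications}

\subsection{Free fields}

For a free particle, the connected inelastic spectrum comes from exchange alone. The first stress creates a pair with momenta $\bm p'$ and $\bm K$, and the second annihilates the pair $\bm p$, $\bm K$. In the kinematics of~(\ref{eq:Dt}) this occurs at $\omega=2E$, with $p'^x=K^x$ and $p'^y=-K^y$.

For a Dirac field the pair amplitude of $\Theta^{xx}$ is proportional to $p'^x-K^x=0$, so $D(t)=0$. For a minimally coupled scalar it equals $-2p'^xK^x-E^2+\bm p'\cdot\bm K-m^2=-2E^2$, and that of $\Theta^{yy}$ is the same. Thus $\rho^{yy,xx}=E^2[\delta(\omega-2E)-\delta(\omega+2E)]$. For spin zero, the standard normalization of $D$ replaces $4m$ by $4E$ in $T^{ij}$ and in~(\ref{eq:Dt}), and we get $D(t)=-1$. Both values are the known ones~\cite{HS}, for all $t$. A coupling $R\phi^2$ would add to $G$ a term $\omega^2\phi^2$ and violate~(\ref{eq:bound}). The absence of dimension-two operators in QCD is thus essential.

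\subsection{Pion cloud}

The one-loop calculation of the elastic GFFs in chiral perturbation theory, Eqs.~(16) and (18) of~\cite{ADGP}, gives the leading non-analytic terms
\begin{equation}
\delta D(0)=\frac{g_A^2\,m\,m_\pi}{16\pi F^2},\qquad
\delta J'(0)=-\frac{g_A^2\ln m_\pi}{32\pi^2F^2},\qquad
\delta A'(0)=-\frac{7g_A^2m_\pi}{128\pi F^2m},
\label{eq:lna}
\end{equation}
where $g_A$ is the axial coupling and $F\simeq92$~MeV. In our sum rules these terms must come from pion production near threshold. In Appendix~\ref{app:pi} we evaluate it at tree level and recover all three coefficients. The logarithm in $J'(0)$ comes out correctly only when the interference with pion pairs created from the vacuum is included. It therefore tests the vacuum subtraction in~(\ref{eq:three}).

\subsection{Meson dominance results}

The fit of~\cite{BRA}, at $m_\pi=170$~MeV and $m=970$~MeV, has $D(0)=-3.0(4)$, $\langle r^2\rangle_E=[0.67(2)~{\rm fm}]^2$, and $\langle r^2\rangle_J=[0.57(3)~{\rm fm}]^2$. By~(\ref{eq:eucl}) it predicts
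\begin{gather}
\int_0^\infty d\tau\,\tau^2\bar C^{xx,yy}=0.77(10)~{\rm GeV}^{-1},\qquad
\int_0^\infty d\tau\,\tau^2\bar C^{xx,xx}=3.7(2)~{\rm GeV}^{-1},\nonumber\\
\int_0^\infty d\tau\,\tau^3\,{\rm Im}\,C_\uparrow^{xy,xx}=1.25(13)~{\rm GeV}^{-2}.
\end{gather}
A calculation of these moments would test the meson dominance extrapolation directly at $t=0$.

Equation~(\ref{eq:slope}) also constrains the scalar sector of the model through its tensor sector. For a $\frac12^+$ resonance $R$ of isospin $\frac12$, write $\langle R|\Theta|N\rangle=\Theta_R(q^2)\,\bar u_Ru$. At $q^2=0$ the spin sum of $|\bar u_Ru|^2$ is $(M_R+m)^2$. In the narrow-width approximation,
\begin{equation}
\sum_R\frac{|\Theta_R(0)|^2}{(M_R-m)^3(M_R+m)}\le A'(0).
\end{equation}
The radii of both~\cite{BRA} and~\cite{Cao} correspond to $A'(0)\simeq1.1~{\rm GeV}^{-2}$. For the Roper resonance, with $M_R=1.44$~GeV and $m=0.94$~GeV, this gives $|\Theta_R(0)|\lesssim0.6\,m$. Suppose that $\Theta_R$ has the two-pole shape used in~\cite{BRA} for the elastic trace form factor, whose value at $t=0$ is $m$. The ratio of the residues at the $\sigma$ pole then obeys
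\begin{equation}
|g_{\sigma NR}/g_{\sigma NN}|\lesssim0.6 .
\end{equation}
This last estimate depends on the model and neglects the large width of the Roper resonance. Equation~(\ref{eq:slope}) itself involves neither approximation.

\section{Conclusions}

We have derived $s$-channel sum rules for the gravitational form factors of the nucleon. The Ward identities and the OPE suffice to express $D(t)$, for all space-like $t$, through inelastic stress transitions. They also give $D(0)$, $\langle r^2\rangle_E$, and $\langle r^2\rangle_J$ as convergent moments of one forward correlator. These are exact representations of the quantities that meson dominance and $t$-channel dispersion relations obtain with a modeled high-energy completion. The remainder is of order $1/\Lambda^2$ and is fixed by local operators.

With a Regge intercept below two, we have also obtained sum rules with positive terms. They sharpen the bound from the positivity of the transverse density to an equality, limit the strength of inelastic transitions, and tie the slope of $A$ to the trace anomaly.

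We have not produced a new numerical value of the $D$-term, nor a proof of its sign. A numerical determination from Eq.~(\ref{eq:eucl}) requires a lattice calculation with two insertions of the renormalized stress tensor, whose cost we have not assessed.

\appendix

\section{The nucleon intermediate state \label{app:el}}

Each vertex in $N_\pm$ connects the energies $E$ and $E_K$. Put $W=(E+m)(E_K+m)$ and $P_0=(E+E_K)/2$. The bilinears $u_2^\dagger u_1$ and $\bar u_2u_1$ equal $(W\pm\bm\sigma\cdot\bm p_2\,\bm\sigma\cdot\bm p_1)/\sqrt W$. With $\bm\kappa=\bm p_2-\bm p_1$, Eq.~(\ref{eq:def}) gives
\begin{equation}
e(\bm p_2,\bm p_1)=\frac{Wg_-+g_+\,\bm\sigma\cdot\bm p_2\,\bm\sigma\cdot\bm p_1}{\sqrt{4EE_KW}},\qquad
g_\pm=2JP_0\pm\left(\frac{BP_0^2}m-\frac{D\bm\kappa^2}{4m}\right).
\end{equation}
The form factors are taken at $\omega_N^2-\bm\kappa^2=-\bm\kappa^2+{\cal O}(\epsilon^4)$. Since $c=mA'(0)-D(0)/4m$, we have, up to ${\cal O}(\epsilon^4)$,
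\begin{equation}
g_-=P_0-c\,\bm\kappa^2,\qquad g_+=P_0-[4mJ'(0)-c]\,\bm\kappa^2 .
\end{equation}
Let $g_\pm$ refer to $\bm\kappa=\bm k$ and $g'_\pm$ to $\bm\kappa=-\bm k'$. Put $z=\bm\sigma\cdot\bm K\,\bm\sigma\cdot\bm p$, so that $z-z^\dagger=i\bm\sigma\cdot(\bm k\times\bm k')$. The direct and crossed products are $(Wg'_--g'_+z^\dagger)(Wg_-+g_+z)$ and $(Wg_-+g_+z^\dagger)(Wg'_--g'_+z)$, both divided by $4EE_KW$. Hence
\begin{align}
4EE_K\,N_-&=(g'_-g_++g_-g'_+)(z-z^\dagger),\nonumber\\
4EE_K\,N_+&=2Wg_-g'_-+(g'_-g_+-g_-g'_+)(z+z^\dagger)-2g_+g'_+z^\dagger z/W .
\end{align}
The last two terms of $N_+$ are ${\cal O}(\epsilon^4)$. To the same accuracy, $P_0^2=EE_K$ and $W=2m(E+E_K)$. With Eq.~(\ref{eq:wN}) this gives Eq.~(\ref{eq:el}).

\section{Pion production near threshold \label{app:pi}}

At leading chiral order the nucleon is a static source, $H_{\rm int}=f^a\bm\sigma\cdot\bm\nabla\phi^a(0)$, with $f^a=g_A\tau^a/2F$ and $f^2=3g_A^2/4F^2$. Its stress is that of the free pion field plus the contact term $f^a\sigma^{\{i}\nabla^{j\}}\phi^a\,\delta^3(\bm x)$. The static field has the Fourier transform $if^a\bm\sigma\cdot\bm L/(\bm L^2+m_\pi^2)$. For an emitted pion of momentum $\bm l$ and energy $\omega$, and with $\bm L=\bm l-\bm q$, the matrix element of $\Theta^{ij}$ is $if^aV^{ij}/\sqrt{2\omega}$, where
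\begin{equation}
V^{ij}=\left[2l^{\{i}L^{j\}}-\delta^{ij}(\bm l\cdot\bm L+m_\pi^2)\right]\frac{\bm\sigma\cdot\bm L}{\bm L^2+m_\pi^2}-\sigma^{\{i}l^{j\}} .
\end{equation}
The one-pion spectral density is $\rho^{ij,kl}=\gamma\,\omega\beta\,\langle V^{ij}V^{kl}\rangle$. Here $\gamma=f^2/4\pi^2$, $\beta=|\bm l|/\omega$, and the brackets average over the direction of $\bm l$. We cut the integrals off at a scale much larger than $m_\pi$, whose powers go into the low-energy constants. The terms linear in $m_\pi$ are
\begin{equation}
\int_{m_\pi}d\omega\,\{\beta,\ \beta^3,\ \beta^5,\ \beta^7\}\;\to\;-\pi m_\pi\left\{\tfrac12,\ \tfrac34,\ \tfrac{15}{16},\ \tfrac{35}{32}\right\}.
\label{eq:fp}
\end{equation}

\emph{The $D$-term.} At $\bm q=0$,
\begin{equation}
\frac{\bar\rho^{\,xx,yy}}{\omega^3}=\gamma\left(\frac53\beta^3-\frac85\beta^5+\frac4{15}\beta^7\right),\qquad
\frac{{\rm Im}\,\rho_\uparrow^{\,xy,xx}}{\omega^3}=\gamma\left(\frac4{15}\beta^5-\frac16\beta^3\right).
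\end{equation}
By~(\ref{eq:fp}), the first expression integrates to $-\pi\gamma m_\pi/24$. Thus $\delta D(0)=\pi\gamma\,m\,m_\pi/3$, as in~(\ref{eq:lna}).

\emph{The slope of $J$.} At order $f^2$ there is also a two-pion term. The vacuum amplitude for a pair with momenta $\pm\bm l$ and equal isospin indices is $l^il^j/\omega_l-\omega_l\delta^{ij}$, and it interferes with the connected amplitude for the same pair. If the source operators commuted, a shift of the field would remove the source, and the connected amplitude would vanish. For this pair, only the contact term and the $\pi N$ vertex fail to commute. First-order perturbation theory in the initial and final states gives the connected amplitude $f^2[\bm\sigma\cdot\bm l,\sigma^{\{i}l^{j\}}]/\omega_l^2$, summed over isospin. It is traceless in spin and does not affect $D(0)$. Its contribution to ${\rm Im}\,\rho_\uparrow^{\,xy,xx}$ is
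\begin{equation}
-\frac12\int\frac{d^3l}{(2\pi)^3}\,\delta(\omega-2\omega_l)\,\frac{4f^2|\bm l|^4}{15\,\omega_l^3}.
\end{equation}
Adding the one-pion term,
\begin{equation}
J'(0)=2\gamma\int_{m_\pi}\frac{d\omega_l}{\omega_l}\left(\frac4{15}\beta^5-\frac16\beta^3-\frac1{60}\beta^5\right)\;\to\;-\frac\gamma6\ln m_\pi ,
\end{equation}
as in~(\ref{eq:lna}).

\emph{The slope of $A$.} At $\bm q=\omega\hat{\bm z}$ no pairs are created from the vacuum. We have $\bm L^2+m_\pi^2=2\omega(\omega-l_z)$ and
\begin{equation}
(V^{xy})^2=\frac{l_x^2+l_y^2}4-\frac{4m_\pi^2l_x^2l_y^2}{(\bm L^2+m_\pi^2)^2}.
\end{equation}
Expanding in $l_z/\omega$ and averaging over the angles,
\begin{equation}
\frac{\bar\rho^{\,xy,xy}}{\omega^3}=\gamma\left[\frac{\beta^3}6-(1-\beta^2)\sum_{r\ge3}\frac{\beta^{2r-1}}{(2r-3)(2r-1)}\right].
\end{equation}
Now $\int_{m_\pi}^\infty d\omega\,(1-\beta^2)\beta^{2r-1}=\frac\pi2m_\pi c_r$, with $c_r=4^{-r}\binom{2r}r$. The series $\frac13(1-x)^{3/2}=\sum_{r\ge0}c_rx^r/[(2r-3)(2r-1)]$, taken at $x=1$, shows that its terms with $r\ge3$ add up to $\frac1{24}$. The part of the integral linear in $m_\pi$ is therefore $-\pi\gamma m_\pi(\frac18+\frac1{48})$. By~(\ref{eq:slope}) the integral equals $mA'(0)/2$, so $\delta A'(0)=-7\pi\gamma m_\pi/24m$, as in~(\ref{eq:lna}).

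In the same kinematics, $\bar\rho^{\,xx,yy}/\omega^3=\gamma(\frac14\beta+\frac14\beta^3-\frac13\beta^5)$. By~(\ref{eq:fp}) its integral has no term linear in $m_\pi$, as Eq.~(\ref{eq:xy0}) requires. The sum rule for the trace thus gives the same $\delta A'(0)$.

\end{document}
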